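\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amssymb,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{question*}{Question}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\K}{\mathbb K}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\hX}{\widehat X}
\newcommand{\hL}{\widehat\Lambda}
\newcommand{\cA}{\mathcal A}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\vol}{\mathrm{vol}}

\title[Small quantum products of birational Calabi-Yau manifolds]{A short proof that small quantum products of birational Calabi-Yau manifolds agree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
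We give a short proof of McLean's theorem that birational projective Calabi-Yau manifolds have isomorphic small quantum cohomology algebras, over any field, after a change of Novikov rings. We use Hamiltonian Floer theory on closed manifolds, but no symplectic cohomology. The idea is to find Floer cycles in a common open subset which span the quantum cohomology of both manifolds, and whose correlators can be counted inside that subset.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the following question.

\begin{question*}
How much Floer theory does it take to compare the quantum products of two birational Calabi-Yau manifolds?
\end{question*}

A \emph{Calabi-Yau manifold} is here a connected smooth complex projective variety with $c_1=0$. Birational ones have equal Betti numbers by Batyrev \cite{Bat}. Their quantum products were compared by Li and Ruan \cite{LR} in dimension three, and by Lee, Lin and Wang for ordinary flops (\cite{LLW} and its sequels). McLean \cite{McL} treated the small quantum product for an arbitrary birational map. Parts of his argument were later developed in terms of relative symplectic cohomology \cite{TV,Sun}, but we know of no other proof of his theorem.

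To state it, let $X,\hX$ be birational Calabi-Yau manifolds of complex dimension $n\geq1$. The birational map restricts to an isomorphism
\[ U:=X-V\cong \hX-\widehat V, \]
where $V,\widehat V$ are subvarieties of complex codimension at least two \cite[Proposition 3.1]{Bat}. Hence $X$, $U$ and $\hX$ have the same fundamental group, the same divisor classes and the same second homology group $\Gamma:=H_2(U;\Z)$. Fix a field $\K$, and K\"ahler forms $\omega_X,\omega_{\hX}$ whose classes lift to integral cohomology. Let $\Lambda$ be the ring of series $\sum_{\beta\in\Gamma}b_\beta q^\beta$, $b_\beta\in\K$, having finitely many terms with $\omega_X(\beta)\leq m$ for each $m$. Define $\hL$ in the same way from $\omega_{\hX}$, and put $R:=\Lambda\cap\hL$. These are the rings $\Lambda_\K^{\omega_X}$, $\Lambda_\K^{\omega_{\hX}}$ and $\Lambda_\K^{\omega_X,\omega_{\hX}}$ of \cite{McL}.

\begin{theorem}[McLean]\label{main}
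There are a graded $R$-algebra $Z$ and isomorphisms of graded algebras
\[ Z\otimes_R\Lambda\cong QH^*(X;\Lambda),\qquad Z\otimes_R\hL\cong QH^*(\hX;\hL) \]
over $\Lambda$ and $\hL$ respectively, where $QH^*$ is small quantum cohomology.
\end{theorem}

\subsection{Sketch of Proof}

We construct a graded $R$-module $\mathcal Z$ with maps $p,\widehat p$ to the two quantum cohomology rings. The images span, and
\[ \int_X pz_1*\cdots*pz_k=\int_{\hX}\widehat pz_1*\cdots*\widehat pz_k \]
for all $z_1,\dots,z_k\in\mathcal Z$. Poincar\'e duality then shows that the algebra generated by the pairs $(pz,\widehat pz)$ can be taken as $Z$.

The elements of $\mathcal Z$ are cycles of Hamiltonian orbits. We use Hamiltonians $H_N$ which rise to a plateau of height about $N$ around a divisor containing $V$. In the relevant degrees their orbits form a fixed finite set of \emph{inner} orbits, together with \emph{outer} orbits at height about $N$. A Floer solution running from an outer orbit to an inner one has energy at least $N-C$, so the outer orbits can be discarded as $N\to\infty$. Rigid solutions between inner orbits stay in $U$, so $X$ and $\hX$ count them alike. Finally, every class is represented at action at most $(1-\delta)N+C$. This falls short of $N$, which forces the inner cycles to span.

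Several ideas here are McLean's: matching K\"ahler forms on a common affine subset, making Hamiltonians constant near the divisor, avoiding $V$ by transversality, and using index bounds to get a finite complex of inner orbits. He credits work of Borman and Sheridan as an inspiration (see \cite{BSV}). We use no result of \cite{McL}. The simplifications are as follows.
\begin{enumerate}
\item Since only correlators are compared, we need no symplectic cohomology, product on it, multiple action filtrations or derived limits. One energy inequality (Lemma \ref{crossing}) and a limit of finite matrices take their place.
\item Stable displaceability of divisors, proved in \cite{McL} by an $h$-principle, is replaced by a commutator estimate (Proposition \ref{light}). This adapts Usher's Poisson bracket argument for subvarieties \cite{Ush} to a variant of Entov and Polterovich's heavy sets \cite{EP}.
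\item The index bound comes from the volume form of a Poincar\'e type metric \cite{CG} (Proposition \ref{index}). It needs no contact hypersurface and no symplectic normal form near the divisor.
\item We do not prove invariance under shrinking a Liouville domain. Instead we use two sequences of Hamiltonians, one spanning each quantum cohomology ring, and allow both in the same correlator.
\end{enumerate}
Besides classical algebra and K\"ahler geometry, we assume resolution of singularities and standard Floer theory on closed manifolds with $c_1=0$. The Floer theoretic identities we need are stated in Theorem \ref{standard}.

\subsection{Notation}

We put $\T=\R/\Z$, $d^cf=-df\circ J$ and $\iota_{X_H}\omega=-dH$. The flow of $H$ is $\phi_H^t$, and $\{f,g\}=df(X_g)$. An \emph{orbit} is a contractible $1$-periodic orbit. Its \emph{degree} is $n\pm\mu_{CZ}$, with the sign chosen so that Floer homology is graded like singular homology. Since $c_1=0$, the degree does not depend on a cap.

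The \emph{mean index} $\bar\mu$ is a continuous quasimorphism on the universal cover of $Sp(2n)$, and it differs from $\mu_{CZ}$ by at most $n$. It vanishes on unipotent one-parameter subgroups. On a unitary path it is $\pm1/\pi$ times the change in $\arg\det$. See \cite{SZ,BG}.

The letter $C$ denotes constants that do not depend on $N$.

\section{K\"ahler Forms and Hamiltonians on a Common Affine Subset}

\subsection{Models}

\begin{defn}
A \emph{model} $(M,\omega)$ is $X$ with a K\"ahler form whose class is a positive multiple of $[\omega_X]$, or $\hX$ with one whose class is a positive multiple of $[\omega_{\hX}]$.
\end{defn}

\begin{lemma}\label{affine}
There is a dense Zariski open subset $A\subset U$ such that the following hold for every model $(M,\omega)$ and every compact $K\subset A$.
\begin{enumerate}
\item $M-A$ is a divisor, and $\omega|_A=dd^c\rho$ for an exhausting function $\rho$.
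\item Some model on the other manifold agrees with $\omega$ near $K$.
\item There is a $1$-form $\theta$ on $M$ with $d\theta=\omega$ near $K$ and $d\theta(v,Jv)\leq\omega(v,Jv)$ for all $v$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $L,\widehat L$ be ample divisor classes on $X,\hX$ representing $[\omega_X],[\omega_{\hX}]$. For large $m$ there are effective divisors $F\sim mL-\widehat L$ on $X$ containing $V$, and $\widehat F\sim m\widehat L-L$ on $\hX$ containing $\widehat V$. Put $A=U-(F\cup\widehat F)$. The divisors $mF+\widehat F\sim(m^2-1)L$ and $F+m\widehat F\sim(m^2-1)\widehat L$ have supports $X-A$ and $\hX-A$. By the $\partial\bar\partial$-lemma we can take $\rho$ to be a positive multiple of $-\log|s|$, where $s$ is the corresponding section and $|\cdot|$ is a suitable metric.

(2) Let $\rho'$ be the potential of any model on the other manifold, normalized to be negative on $K$. For large $\kappa$ we have $\kappa\rho'<\rho-1$ near $K$ and $\kappa\rho'>\rho+1$ near $\{\rho'=1\}$. Take a regularized maximum of $\rho$ and $\kappa\rho'$ on $\{\rho'\leq1\}$, continue it by $\kappa\rho'$, and apply $dd^c$.

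(3) Take $\theta=d^c(\chi\circ\rho)$, where $\chi$ is concave, is the identity near $\rho(K)$, satisfies $0\leq\chi'\leq1$, and is eventually constant.
\end{proof}

We fix this $A$ from now on.

\subsection{Divisors are not Heavy}

Fix a model $(M,\omega)$. Call two Hamiltonians $[0,1]\times M\to\R$ \emph{equivalent} if they have the same mean value and their flows are homotopic relative to endpoints through Hamiltonian isotopies. We allow them to be piecewise smooth in time. Put
\[ \ell(F)=\inf\Big\{\int_0^1\max_M G_t\,dt \ :\ G\text{ is equivalent to }F\Big\}. \]
The product of two flows is generated by $(F\#G)_t=F_t+G_t\circ(\phi_F^t)^{-1}$, and $F=G\#\big((F_t-G_t)\circ\phi^t_G\big)$. Therefore
\begin{equation}\label{ell}
\ell(F\#G)\leq\ell(F)+\ell(G),\qquad \ell(F)\leq\ell(G)+\max(F-G).
\end{equation}

\begin{prop}\label{light}
There are a neighborhood $\cN$ of $M-A$ and constants $\delta\in(0,1)$ and $C$ such that
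\[ \ell(H)\leq(1-\delta)N+C \]
whenever $N\geq0$, $H\leq N$ everywhere, and $H\leq0$ outside $\cN$.
\end{prop}

\begin{proof}
Call a closed set $Y$ \emph{heavy} if $\ell(F)\geq0$ for every autonomous $F$ that is positive on $Y$. In that case $\ell(G)\geq0$ for every time dependent $G$ that is nonnegative on $Y$; to see this, approximate $\min_tG_t$ from above and use \eqref{ell}. The empty set is not heavy. By compactness, the intersection of a chain of heavy sets is heavy.

Suppose that $\Delta=M-A$ is heavy. By Zorn's lemma it contains a minimal heavy set $Y$. Consider the last member of the sequence $\Delta\supset\operatorname{Sing}\Delta\supset\operatorname{Sing}\operatorname{Sing}\Delta\supset\cdots$ that contains $Y$. Some $y\in Y$ is a smooth point of it, so a holomorphic coordinate $z$ near $y$ vanishes on $Y$. As $\omega$ is K\"ahler, $\{\operatorname{Re}z,\operatorname{Im}z\}\neq0$. Multiplying $\operatorname{Re}z$ and $\pm\operatorname{Im}z$ by a bump function gives functions $f,g$ vanishing on $Y$, with $\{f,g\}\leq0$ on $Y$ and $\{f,g\}(y)<0$. We will show that the smaller set $Y'=Y\cap\{\{f,g\}=0\}$ is heavy, which is a contradiction.

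Let $F$ be positive on $Y'$. After multiplying $g$ by a large constant, $F_0=F-\{f,g\}$ is positive on $Y$. Run the flows of $g,f,-g,-f$ for time $\epsilon$ each, and then the flow of $F_0$ for time $\epsilon^2$. The Hamiltonian of this path is nonnegative on $Y$. It is equivalent to
\[ (\epsilon^2F_0)\#(-\epsilon f)\#(\epsilon f\circ\phi_g^\epsilon)=\epsilon^2F_0+\epsilon^2\{f,g\}+O(\epsilon^3)=\epsilon^2F+O(\epsilon^3). \]
Now concatenate $\epsilon^{-2}\in\Z$ copies of the path. The result is nonnegative on $Y$, and is equivalent to a Hamiltonian $F+O(\epsilon)$. So $0\leq\ell(F)+O(\epsilon)$, and $Y'$ is heavy.

Hence some $F$ is positive on $\Delta$ and has $\ell(F)<0$. Put $\cN=\{F>0\}$ and choose $C>\max(-F)$ with $C>-\ell(F)$. For $H$ as in the statement and $m=\lceil N/C\rceil$ we have $H\leq m(F+C)$. By \eqref{ell}, $\ell(H)\leq m(\ell(F)+C)\leq(1-\delta)N+C$ with $\delta=-\ell(F)/C$.
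\end{proof}

The conclusion persists if $\cN$ is shrunk. It also persists if $\omega$ is replaced by a K\"ahler form $\omega+dd^cf$ with $f$ compactly supported in $\cN$, because Moser's isotopy is then supported in $\cN$.

\subsection{Growth of the Index}

\begin{prop}\label{index}
Let $(M,\omega)$ be a model and $\cN$ an open neighborhood of $M-A$. There are a K\"ahler form $\omega'=\omega+dd^cf$ with $f$ compactly supported in $\cN$, an exhausting function $r:A\to\R$ which is negative outside $\cN$, and a constant $C$, with the following property. The function $r$ has no critical points in $\{0\leq r\leq3\}$, and for every nondecreasing $h$, every orbit $x$ of $h(r)$ in this region, taken with respect to $\omega'$, satisfies
\[ |\bar\mu(x)|\geq h'(r(x))-C. \]
\end{prop}

\begin{proof}
\emph{Step 1: a Poincar\'e type metric on $A$.}
By \cite{Hir}, a sequence of blowups along smooth centers over $M-A$ gives $W\to M$ such that $W-A=\bigcup D_i$ has simple normal crossings. Put $w_i=-\log|s_i|^2$, where $s_i$ defines $D_i$. The usual construction of K\"ahler forms on blowups provides Hermitian metrics and numbers $b_i\geq0$ such that $\omega_W=\omega-\sum b_i\,dd^cw_i$ extends to a K\"ahler form on $W$. For $\psi=-\sum(b_iw_i+\log w_i)$ we have
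\[ \omega+dd^c\psi=\Big(\omega_W-\sum\frac{dd^cw_i}{w_i}\Big)+\sum\frac{dw_i\wedge d^cw_i}{w_i^2}. \]
The forms $dd^cw_i$ are smooth on $W$. Rescale the $s_i$ so that $w_i\geq1$ and the bracket is at least $\omega_W/2$. Let $\chi$ be a cutoff supported in $\cN$ and equal to $1$ near $M-A$. Then $\sigma=\omega+\epsilon\,dd^c(\chi\psi)$ is K\"ahler on $A$ for small $\epsilon>0$.

\emph{Step 2: its volume form.}
Since $c_1=0$, the $\partial\bar\partial$-lemma gives a volume form $\vol$ on $M$ with zero Ricci curvature. Put $\varphi=\log(\sigma^n/\vol)$. We claim that, as one approaches $M-A$,
\begin{equation}\label{growth}
\varphi\to\infty,\qquad|\nabla\varphi|\to\infty,\qquad|\nabla^2\varphi|=O(|\nabla\varphi|)
\end{equation}
in the metric $\sigma$.

Take a small chart on $W$ in which $W-A=\{z_1\cdots z_k=0\}$, and put $l_i=-\log|z_i|^2$. Use the frame $\xi_i=l_iz_i\partial_{z_i}$ for $i\leq k$ and $\xi_i=\partial_{z_i}$ for $i>k$. Call a function \emph{tame} if it and all its iterated derivatives along the $\xi_i,\bar\xi_i$ are bounded. Smooth functions on $W$ are tame, as are $l_iz_i$ and $1/l_i$, because $\xi_il_i=-l_i$. By Step 1, the matrix of $\sigma$ in this frame is tame and uniformly positive. The brackets of the frame have constant coefficients, so the Christoffel symbols are bounded.

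The Jacobian of $W\to M$ is holomorphic and does not vanish on $A$. So $\vol$ is $\prod_{i\leq k}|z_i|^{2a_i}$ times a smooth volume form on the chart, with $a_i\geq0$. Thus
\[ \varphi=\sum_{i\leq k}\big((1+a_i)l_i-2\log l_i\big)+\text{tame}. \]
In particular $\xi_i\varphi=-(1+a_i)l_i+O(1)$ for $i\leq k$, and all first and second derivatives of $\varphi$ along the frame are $O(\max l_i)$. This proves \eqref{growth}.

\emph{Step 3: the index.}
Put $r=\varphi-L$, with $L$ large. Let $f=\epsilon\,\zeta(\chi\psi)$, where $\zeta$ is convex, satisfies $0\leq\zeta'\leq1$, is constant near $-\infty$, and is the identity on a large interval $[-L',\infty)$. Since $\psi\to-\infty$ along $M-A$, the function $f$ is smooth on $M$. We have $\omega'\geq(1-\zeta')\omega+\zeta'\sigma>0$, and $\omega'=\sigma$ near $\{r\leq3\}$ if $L'$ is large.

Let $x$ be a contractible closed trajectory of $X_r=J\nabla\varphi$ in $\{0\leq r\leq3\}$, of period $T$. In a parallel unitary frame along $x$, the linearized flow solves $\dot\Psi=J\nabla^2\varphi\,\Psi$. Cutting this path into short pieces gives $|\bar\mu(\Psi)|\leq C+C\int_0^T|\nabla^2\varphi|\,dt$, with $C$ depending only on $n$.

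The parallel frame differs from a frame that extends over a cap by a unitary path. Up to sign, the determinant of this path rotates through the integral over the cap of the Ricci form $-\frac12dd^c\log(\omega'^n/\vol)$. By Stokes' theorem this angle is $\pm\frac12\int_xd^c\varphi=\pm\frac12\int_0^T|\nabla\varphi|^2dt$. So
\[ |\bar\mu(x)|\geq\int_0^T\Big(\frac1{2\pi}|\nabla\varphi|^2-C|\nabla^2\varphi|\Big)dt-C\geq T-C, \]
where the last step holds for large $L$ by \eqref{growth}.

An orbit of $h(r)$ with $h'>0$ is such a trajectory, with $T=h'$. Its linearized flow is the one above composed with the unipotent path $\mathrm{id}+t\,h''X_r\otimes dr$. This changes $\bar\mu$ by at most the defect of the quasimorphism, however large $h''$ is.
\end{proof}

\subsection{The Hamiltonians}

\begin{prop}\label{hams}
Let $(M,\omega)$ be a model and $K_0\subset A$ a compact set. After changing the model away from $K_0$, there are a compact set $K$ with $K_0\subset K\subset A$, Hamiltonians $H$ and $0\leq H_1\leq H_2\leq\cdots$ on $\T\times M$, and a finite set $\cP$ of orbits of $H$, such that:
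\begin{enumerate}[label=\textup{(H\arabic*)}]
\item\label{H1} On $B:=\overline{M-K}$, the function $H_N$ is a constant $\geq N$.
\item\label{H2} Apart from the points of $B$, $H_N$ has finitely many orbits. These are disjoint from $B$, nondegenerate and nonconstant. Those with degree in $[-1,2n]$ lie in $\cP$, and so do those shared with $H_{N+1}$.
\item\label{H3} Near the graph of each $x\in\cP$, either $H_N=H$ for all $N$, or $H_N=H+N$ for all $N$.
\item\label{H4} $\ell(H_N)\leq(1-\delta)N+C$ for some $\delta\in(0,1)$.
\end{enumerate}
\end{prop}

\begin{proof}
Take $\cN$ from Proposition \ref{light}, shrink it to miss $K_0$, and apply Proposition \ref{index}. Put $K=\{r\leq3\}$. Choose $h\geq1$ which is constant on $(-\infty,0]$ and on $[3,\infty)$, and has $h'>0$ on $(0,3)$. Make $h'$ so large on $[1,2]$ that Proposition \ref{index} forces $|\bar\mu|>2n+2$ there. For small $\epsilon$, $h(r)$ has no orbits in $\{3-\epsilon\leq r<3\}$.

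Let $H$ be a small generic perturbation of $h(r)$ supported in $\{r<1\}\cup\{2<r<3-\epsilon\}$. Its orbits in $\{r<3\}$ with $|\bar\mu|\leq2n+2$ are then nondegenerate and nonconstant. They form a finite set $\cP$.

Let $g$ be nondecreasing, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. By Proposition \ref{index}, $\cP$ is also the set of orbits of $H+Ng(r)$ in $\{r<3\}$ with $|\bar\mu|\leq2n+2$. Choose $\chi\geq0$ on $\T\times M$ whose zero set is the union of $\T\times(M-\{r<3-\epsilon\})$ and small closed neighborhoods of the graphs of the orbits in $\cP$. Put
\[ H_N=H+Ng(r)+\chi e_N. \]
Here $e_N$ is a generic function very close to the constant $-\epsilon_N$, and $\epsilon_N$ decreases to $0$ rapidly. Then $e_N\leq e_{N+1}$, so $H_N\leq H_{N+1}$.

Every orbit in $\{r<3\}$ that is not in $\cP$ meets $\{\chi>0\}$. Generically, therefore, it is nondegenerate, nonconstant, and not shared with $H_{N\pm1}$. For small $\epsilon_N$ it has $|\bar\mu|>2n+1$, so its degree is outside $[-1,2n]$. This gives \ref{H1}--\ref{H3}. Finally $H_N\leq N+C$ everywhere and $H_N\leq C$ outside $\cN$, which gives \ref{H4}.
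\end{proof}

\section{Floer Theory of the Inner Orbits}

\subsection{Floer Equations}

Apply Proposition \ref{hams} to $(X,\omega_X)$. This gives a model $(X,\omega_1)$, a set $K^1$ and a sequence $H^1_N$. By Lemma \ref{affine}, some model on $\hX$ agrees with $\omega_1$ near $K^1$. Apply Proposition \ref{hams} to it with $K_0=K^1$, obtaining $(\hX,\omega_2)$, $K^2$ and $H_N^2$. Finally choose a model $(X,\omega_3)$ that agrees with $\omega_2$ near $K^2$. Only these three models will be used. In each we fix $\theta$ as in Lemma \ref{affine}(3), for the set $K^2$.

Both sequences extend by constants to both manifolds. We say that $H^1_N$ is \emph{defined} in all three models, and $H_N^2$ in the last two. The vector field, orbits and degrees of a Hamiltonian are the same in all models where it is defined. Property \ref{H4} is only known in its \emph{home} model, which is $\omega_1$ for $H^1_N$ and $\omega_2$ for $H^2_N$. We usually omit the superscript. Orbits outside $B$ are capped in $U$, and those in $\cP$ are capped and oriented once and for all.

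\begin{defn}
An \emph{equation of level $N$} has as its domain $\Sigma$ either the cylinder $\R\times\T$, with an input at $-\infty$ and an output at $+\infty$, or a sphere with $k\geq1$ input ends $(-\infty,0]\times\T$. On the cylinder, or on each end, it reads
\[ \partial_su+J(\partial_tu-X_{H_s})=0,\qquad H_s=\lambda(s)H_N+\lambda'(s)(H_{N+1}-H_N). \]
Elsewhere $u$ is $J$-holomorphic. The functions $1\geq\lambda\geq\lambda'\geq0$ are nonincreasing, and take values in $\{0,1\}$ outside two unit intervals. On the cylinder $\lambda\equiv1$. On an end, $\lambda=1$ near $-\infty$ and $\lambda=0$ near $0$. Different ends may use different sequences.

The domain dependent almost complex structure $J$ is so close to the integrable one that it tames the models and
\begin{equation}\label{theta}
d\theta(v,Jv)\leq(1+1/N)\,\omega(v,Jv).
\end{equation}

A \emph{perturbation} replaces each $H_N$ by a nondegenerate Hamiltonian $H_N+f_N$, and replaces $J$ by a nearby generic structure on $M$. Here $f_N$ is $C^\infty$ small, and is supported in a fixed closed neighborhood of $B$ that misses the other orbits of $H_N$.
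\end{defn}

Consider the orbits of $H_N$, or of a perturbation, with degree in $[-1,2n]$. Such an orbit is \emph{inner} if it lies in $\cP$ and $H_N=H$ near it. Otherwise it is \emph{outer}. The finite set of inner orbits does not depend on $N$.

The action of a capped orbit is $\cA(x)=\int H_t(x)\,dt-\int_{\rm cap}\omega$, and $q^\beta x$ has action $\cA(x)-\omega(\beta)$. A solution $u$ with inputs $x_i$ and output $y$ determines a class $\beta\in\Gamma$, and contributes $\pm q^\beta y$. It lowers action by
\begin{equation}\label{energy}
e(u):=\sum\cA(x_i)-\cA(y)+\omega(\beta)=E(u)-\iint\partial_sH_s,
\end{equation}
where $E(u)\geq0$ is its energy. We omit $y$ if there is no output. Since $\partial_sH_s\leq0$, we have $e(u)\geq E(u)$. For a small perturbation, \eqref{energy} holds up to an error less than $1$.

For a chain $z$, let $\nu(z)$ be minus the largest action of a term of $z$. On the Novikov ring and on quantum cohomology, $\nu$ is the least value of $\omega(\beta)$ that occurs. We write $O(q^m)$ for an element with $\nu\geq m-C$, or for an operator that raises $\nu$ by at least $m-C$. From now on constants may depend on $k$.

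Counting rigid solutions of perturbed equations gives four operators on Floer complexes, with coefficients in the Novikov ring $\Lambda$ or $\hL$ of $M$:
\begin{itemize}
\item the differential $d$;
\item the continuation map $c$ from $H_{N+1}$ to $H_N$;
\item the PSS map $p$, which counts planes with one input and a marked point on a gradient half-line, followed by a fixed chain homotopy equivalence from the Morse complex to $H_*(M;\K)$;
\item the correlator $I$, which counts maps from a fixed sphere with $k$ inputs.
\end{itemize}
We regard $p$ as taking values in $QH^{2n-*}(M)$. The following is the standard theory for closed manifolds with $c_1=0$.

\begin{theorem}[{\cite{HS,PSS,Sch,Oh}, \cite[Chapter 12]{MS}}]\label{standard}
For perturbed equations we have
\[ dc=cd,\qquad pc-p=\eta\, d,\qquad I(z_1\otimes\dots\otimes z_k)=\pm\int_Mpz_1*\dots*pz_k+\eta' d(z_1\otimes\dots\otimes z_k). \]
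The sign depends only on $n$ and the degrees. The homotopies $\eta,\eta'$ count solutions in families of perturbed equations of level $N$, and configurations of PSS planes, holomorphic spheres and gradient lines. Moreover, every $a\in H_j(M;\K)$ equals $pz$ for a cycle $z$ of action at most $\ell(H_N+f_N)+1$.
\end{theorem}

The last sentence is the usual upper bound for spectral invariants, combined with their invariance under equivalence of Hamiltonians. These constructions involve only signed counts, so they work over any field.

\subsection{An Energy Inequality}

For a loop $\gamma$ put
\[ \cS_s(\gamma)=\int_\T H_s(t,\gamma(t))\,dt-\int_\T\gamma^*\theta, \]
always using the unperturbed $H_s$. This involves no cap. By \ref{H1}--\ref{H3} there is a constant $C_0>1$ such that $|\cS|\leq C_0$ on inner orbits and $\cS>N-C_0$ on outer orbits. On the points of $B$ we have $\cS\geq N$. We assume from now on that $N>2C_0$.

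\begin{lemma}\label{crossing}
Let $u$ solve an equation of level $N$, or a perturbation of it that is small enough in terms of $N$ and $k$. Suppose that its inputs are inner or outer, and that its output, if it has one, is inner. If $\cS_s(u(s,\cdot))\geq N-C_0$ for some loop $u(s,\cdot)$, then $e(u)\geq N-C$. In particular this holds if some input is outer.
\end{lemma}

\begin{proof}
Let $H_s+f_s$ be the perturbed Hamiltonian, let $\tau$ be the $C^1$ size of the perturbation, and put $\|v\|^2=\int_\T\omega(v,Jv)\,dt$. We have $d\theta=\omega$ wherever $X_{H_s}\neq0$, and $\partial_tu-X_{H_s}=J\partial_su+X_{f_s}$. So \eqref{theta} gives
\begin{align*}
-\frac{d}{ds}\cS_s(u(s,\cdot))&=\int_\T\big(d\theta(\partial_su,\partial_tu-X_{H_s})-\partial_sH_s\big)\,dt\\
&\leq(1+1/N)\|\partial_su\|^2-\int_\T\partial_sH_s\,dt+C\|X_{f_s}(u)\|\,\|\partial_su\|.
\end{align*}
On the cylinder, or on each end, discard everything before the last $s$ at which $\cS_s\geq N-C_0$, if there is such an $s$. We estimate the error term $C\|X_{f_s}(u)\|\,\|\partial_su\|$ on what remains.

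Where $\|\partial_su\|\geq\sqrt\tau$, it is at most $C\sqrt\tau\|\partial_su\|^2$. The other values of $s$ in the two exceptional unit intervals contribute at most $C\tau^{3/2}$ in total. For any remaining $s$, either $H_s=f_s=0$, or $u(s,\cdot)$ almost solves Hamilton's equation for $H_N$ or $H_{N+1}$. In the latter case it is $W^{1,2}$ close to an orbit when $\tau$ is small, by the Arzel\`a--Ascoli theorem. This orbit is not a point of $B$, because $\cS_s<N-C_0$. So $f_s$ vanishes near it, and the error term is zero.

Now integrate in $s$. On the complement of the ends, use Stokes' theorem and \eqref{theta}. At least one of the initial loops has $\cS\geq N-C_0$, the others have $\cS\geq-C_0$, and the output has $\cS\leq C_0$. For small $\tau$, \eqref{energy} therefore gives
\[ N-(k+1)C_0\leq(1+2/N)(e(u)+1)+1. \]
Hence $e(u)\geq N-C$.
\end{proof}

\subsection{Counting Solutions in $U$}

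We now choose $J$ for the unperturbed equations defining $d$, $c$, $p$ and $I$, in such a way that it makes sense on both manifolds. Take a dense sequence of infinitesimal deformations of $J$ compactly supported in $\Sigma\times U$, or in $\T\times U$ in the case of $d$. Use the Banach space of their linear combinations whose coefficients decay fast enough for the sum to extend smoothly to $X$ and $\hX$, and to decay exponentially along the ends. On the ends, $J$ is asymptotic to the structures chosen for $d$. In the case of $p$, which is defined separately on each manifold, we also let $J$ vary freely on $M$ over a disk around the marked point.

These deformations suffice for transversality. Let $u$ be a solution, none of whose asymptotic orbits is a point of the corresponding set $B$. Suppose that $du=X_{H_s}\otimes dt$ on all of $u^{-1}(U)$. Then a component of $u^{-1}(U)$ containing an end is mapped into $K^2$, so it is all of $\Sigma$. By \ref{H2}, $u$ is either a trivial cylinder for $d$, or a stationary continuation cylinder over an orbit in $\cP$. The latter has index $0$. Its linearized operator is injective by the energy identity and \ref{H3}, so it is regular.

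For every other solution, and for every simple holomorphic sphere meeting $U$, the usual Sard--Smale argument \cite{FHS,HS,MS} applies at a point mapped into $U$. For generic $J$ we conclude the following, on both manifolds.
\begin{itemize}
\item All such solutions $u$ are regular.
\item Since $c_1=0$, the nonconstant spheres meeting $U$ sweep out a subset of codimension at least $4$ in $\Sigma\times M$ (or in $\T\times M$).
\item The graphs of rigid solutions, and of orbits outside $B$, miss this subset. They also miss $V$ and $\widehat V$, which have real codimension at least $4$.
\end{itemize}
In particular, \emph{the rigid solutions for $d$, $c$ and $I$ with inner asymptotic orbits are the same maps into $U$, with the same classes and signs, whether we work in $X$ or in $\hX$}.

\begin{lemma}\label{stable}
There is a constant $C_1$ with the following property. Consider one of the four unperturbed equations of level $N$, in a model where it is defined. It has finitely many rigid solutions with inner asymptotic orbits and $\omega(\beta)\leq N-C_1$. Their signed count in each class is unchanged by every sufficiently small perturbation.
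\end{lemma}

\begin{proof}
Take a sequence of such solutions, for perturbations tending to zero or equal to zero. Inner orbits have bounded action, so $e(u)=\omega(\beta)+O(1)$. If $C_1$ is large, Lemma \ref{crossing} shows that all their loops have $\cS<N-C_0$. Thus no loop approaches a point of $B$, and the sequence can only break at nondegenerate orbits. Gromov--Floer compactness therefore applies.

The principal components of a limit are regular and $c_1=0$. Counting indices, there is just one nontrivial principal component, and it is rigid. A bubble attached to it, or to an orbit, would be attached at a point of $U$, and this is excluded above. For $p$, bubbling at the marked point is excluded as usual, because $J$ is generic on $M$ there. So a subsequence converges to a regular rigid solution, and the implicit function theorem completes the proof.
\end{proof}

\begin{defn}
Let $P_j$ be the free $R$-module on the inner orbits of degree $j$. Define operators $d_N,c_N,p_N,I_N$ on these modules by counting the rigid unperturbed solutions with inner asymptotic orbits. We keep only those classes that satisfy $\omega(\beta)\leq N-C_1$ in at least one model where the equation is defined.
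\end{defn}

These are finite sums. The operators $d_N,c_N,I_N$ are common to both manifolds, while there is one $p_N$ for each manifold.

\begin{prop}\label{identities}
For large $N$, the following hold for inner chains with degrees in $[0,2n]$, in every model where the operators are defined.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $d_Nc_N-c_Nd_{N+1}=O(q^N)$.
\item $p_Nc_N-p_{N+1}=\eta_Nd_{N+1}+O(q^N)$ for some operator $\eta_N=O(1)$.
\item If $z_i=O(1)$ and $d_Nz_i=O(q^N)$, then
\[ I_N(z_1\otimes\dots\otimes z_k)=\pm\int_Mp_Nz_1*\dots*p_Nz_k+O(q^N). \]
\item In the home model, for each $a\in H_j(M;\K)$ there are chains $z_N=O(q^{-(1-\delta)N})$, with coefficients in the Novikov ring of $M$, such that $d_Nz_N=O(q^{\delta N})$ and $p_Nz_N=a+O(q^{\delta N})$.
\end{enumerate}
Moreover, $c_N$ is an automorphism of each $P_j$, $-1\leq j\leq2n$, which preserves $\nu$ in every model where it is defined.
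\end{prop}

\begin{proof}
Fix the model and take a small perturbation. All the operators in Theorem \ref{standard} are $O(1)$, by \eqref{energy}. By Lemma \ref{crossing}, their components with an outer input, and with inner output or no output orbit, are $O(q^N)$. For a configuration in $\eta'$, apply that lemma to the plane with the outer input. By Lemma \ref{stable}, the purely inner components of $d,c,p,I$ agree with $d_N,c_N,p_N,I_N$ up to $O(q^N)$.

Now apply the three identities of Theorem \ref{standard} to inner chains, and project to the inner orbits. All intermediate orbits have degree in $[-1,2n]$, so they are inner or outer. The outer ones contribute $O(q^N)$. This gives (a), (b) and (c).

By \ref{H4} and Theorem \ref{standard}, $a=pz$ for a cycle $z=O(q^{-(1-\delta)N})$. Let $z_N$ be its inner part. The outer part contributes $O(q^{\delta N})$ to $pz$ and to the inner part of $dz$. This gives (d).

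Finally, the stationary cylinders contribute a diagonal matrix to $c_N$, with entries $\pm1$. Each of the finitely many other solutions counted by $c_N$ has $e(u)\geq E(u)>0$ in every model. A geometric series therefore inverts $c_N$. It converges in both $\Lambda$ and $\hL$, hence in $R$.
\end{proof}

\section{Proof of the Main Theorem}

We need one algebraic fact. Its proof is the completion argument of \cite[Appendix D]{McL}, in a shortened form.

\begin{lemma}\label{flat}
The rings $\Lambda$ and $\hL$ are flat over $R$. Every submodule of a free module of finite rank over $\Lambda$ or $\hL$ is closed for the valuation $\nu$.
\end{lemma}

\begin{proof}
By symmetry it is enough to treat $\Lambda$. Let $y=q^\gamma$, where $\gamma$ is the class of a complete curve in $U$, so that both forms are positive on $\gamma$. The monoids
\[ Q=\{\omega_X\geq0,\ \omega_{\hX}\geq0\}\subset Q'=\{\omega_X\geq0\}\subset\Gamma \]
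are finitely generated by Gordan's lemma. So the $y$-adic completions $R_0$ of $\K[Q]$ and $\Lambda_0$ of $\K[Q']$ are Noetherian. Also $R=R_0[1/y]$ and $\Lambda=\Lambda_0[1/y]$.

An element of $R$ has only finitely many terms outside $Q$. Hence $R':=R\cap\Lambda_0$ is generated by $Q'$ over $R_0$, and is Noetherian. We have $R'[1/y]=R$ and $R'/y^mR'=\Lambda_0/y^m\Lambda_0$. Thus $\Lambda_0$ is the $y$-adic completion of $R'$, and so is flat over it. Inverting $y$ proves the first claim. The second follows from Krull's theorem that submodules of finite modules over a complete Noetherian ring are closed, applied to $\Lambda_0$. See \cite[\S8]{Mat} for both facts about completions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Step 1: passing to the limit.}
Consider one of the two sequences of Hamiltonians, and fix a large $N_0$. Change the basis of the modules $P_j$ at level $N$ by $c_{N_0}\cdots c_{N-1}$. This is defined over $R$ and preserves $\nu$ in every model, so we may assume that $c_N=\mathrm{id}$ in Proposition \ref{identities}.

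By (a), $d_{N+1}-d_N=O(q^N)$ in a model on $X$ and in a model on $\hX$. Hence $d_N$ converges to an $R$-linear map $d:P_j\to P_{j-1}$, for $0\leq j\leq2n$, and $d-d_N=O(q^N)$.

In any one model, (b) now reads $p_N-p_{N+1}=\eta_Nd+O(q^N)$. So there is an operator $p$ with
\begin{equation}\label{limit}
p=p_N+\sum_{N_0\leq N'<N}\eta_{N'}\,d+O(q^N).
\end{equation}
On $\ker d$ we have $p=\lim p_N$, so there $p$ depends on the manifold but not on the model. We write it as $p$ for $X$ and $\widehat p$ for $\hX$.

Let $\mathcal Z$ be the direct sum of the modules $\ker d\subset P_j$, over $0\leq j\leq2n$ and over both sequences, with $P_j$ placed in degree $2n-j$. We have graded $R$-linear maps
\[ p:\mathcal Z\to QH^*(X;\Lambda),\qquad\widehat p:\mathcal Z\to QH^*(\hX;\hL). \]

\emph{Step 2: the images span.}
Use the first sequence in its home model $(X,\omega_1)$. Let $a\in H_j(X;\K)$, and take $z_N$ from (d). An operator that is $O(q^N)$ sends $z_N$ to $O(q^{\delta N})$. Therefore $dz_N=O(q^{\delta N})$, and \eqref{limit} gives $pz_N=a+O(q^{\delta N})$. So $(0,a)$ lies in the closure of the image of
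\[ (d,p):P_j\otimes_R\Lambda\longrightarrow(P_{j-1}\otimes_R\Lambda)\oplus H_j(X;\Lambda). \]
By Lemma \ref{flat} this image is closed, and $\ker(d\otimes\Lambda)=(\ker d)\otimes\Lambda$. Hence $a$ is a $\Lambda$-linear combination of elements of $p(\mathcal Z)$. The same argument, for the second sequence in $(\hX,\omega_2)$, shows that $\widehat p(\mathcal Z)$ spans $QH^*(\hX;\hL)$.

\emph{Step 3: the correlators agree.}
Let $k\geq1$, and let each of $z_1,\dots,z_k$ lie in one of the summands of $\mathcal Z$. Then $d_Nz_i=O(q^N)$. Both sequences are defined in $(X,\omega_3)$ and in $(\hX,\omega_2)$. By (c), the single sequence $\pm I_N(z_1\otimes\dots\otimes z_k)\in R$ converges in $\Lambda$ to the left side, and in $\hL$ to the right side, of
\begin{equation}\label{agree}
\int_Xpz_1*\dots*pz_k=\int_{\hX}\widehat pz_1*\dots*\widehat pz_k.
\end{equation}
In either topology, convergence means in particular that the coefficient of each $q^\beta$ is eventually constant. So \eqref{agree} holds, and both sides lie in $\Lambda\cap\hL=R$.

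\emph{Step 4: the algebra $Z$.}
Let
\[ Z\subset QH^*(X;\Lambda)\times QH^*(\hX;\hL) \]
be the unital graded $R$-subalgebra generated by the pairs $(pz,\widehat pz)$, $z\in\mathcal Z$. By Step 2, the homomorphism of graded algebras $Z\otimes_R\Lambda\to QH^*(X;\Lambda)$ is surjective.

Choose $z_1,\dots,z_m\in\mathcal Z$ whose images span both quantum cohomology rings. By \eqref{agree}, the formula
\[ (a,\widehat a)\longmapsto\Big(\int_Xa*pz_i\Big)_{i=1}^m=\Big(\int_{\hX}\widehat a*\widehat pz_i\Big)_{i=1}^m \]
defines an $R$-linear map $Z\to R^m$. It is injective, by Poincar\'e duality on both manifolds. By flatness, $Z\otimes_R\Lambda\to\Lambda^m$ is injective too. This map factors through $Z\otimes_R\Lambda\to QH^*(X;\Lambda)$, which is therefore an isomorphism. The same argument shows that $Z\otimes_R\hL\to QH^*(\hX;\hL)$ is an isomorphism.
\end{proof}

\end{document}
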